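\documentclass[pre,10pt,onecolumn,amsmath,amssymb,aps]{revtex4}
\begin{document}

\title{Universal bounds on the kinetics of self-limiting crystallization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deeply supercooled liquid can stop crystallizing long before the amorphous phase is exhausted. In GeO$_2$ this behavior has been described by adding up the atoms collected by independent, self-limiting nuclei. Such a sum, the extended fraction $\Lambda$, ignores impingement, and the classical Kolmogorov correction is no longer exact when growth slows down. Here we prove that, for random nucleation at any rate, for any growth law and in any dimension, the crystalline fraction $A_c$ obeys $(1-e^{-\theta\Lambda})/\theta\le A_c/(1-A_c)\le e^{\Lambda}-1$, where $-\theta$ is the lowest value of the mean form factor of a domain. In three dimensions $\theta\le0.0862$ for all randomly oriented star-shaped domains, and $\theta=0$ for wide classes of polydisperse ones. In the latter case the lower bound is the empirical Austin-Rickett law, and it cannot be improved. In one dimension we solve the kinetics exactly for every decelerating growth law. With the timescales reported for GeO$_2$, a sharper estimate determines the amorphous fraction of the three-dimensional model within 2\% at all times.
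\end{abstract}

\maketitle

\section{Introduction}

The crystallization of a supercooled liquid results from the birth of many ordered domains and from their growth. A diffraction experiment measures only the overall outcome, the fraction $A_c$ of crystallized atoms. To recover the microscopic rates one must account for two geometrical facts: domains run into each other, and no nucleus can form inside an existing crystal.

The usual tool is the theory of Kolmogorov, Johnson, Mehl and Avrami (KJMA) \cite{KJMA}. It gives $A_c=1-e^{-\Lambda}$, where the extended fraction $\Lambda$ is computed by ignoring both facts. This quantity includes the phantom nuclei that would have formed inside the crystal, so the formula is exact only if phantoms never emerge from the real domains. That holds for spheres growing at constant or increasing speed, but fails when growth slows down \cite{TF2012,Review}.

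The overgrowth of phantoms has been studied by simulations, critical-region methods and correlation-function expansions \cite{Shepilov,Alekseechkin,TF2012,TF2014}. In practice the expansions are truncated at low order, also in recent work \cite{Tomellini2026}, and their accuracy is assessed numerically. Data are often fitted instead with the phenomenological equation $dA_c/d\Lambda=(1-A_c)^i$, which has been applied to growth that halts at a finite size \cite{Tagami,TF2008}. The choice $i=2$ gives the Austin-Rickett law $A_c=\Lambda/(1+\Lambda)$ \cite{AR}. Exact results exist in one dimension for particular rules, such as constant or accelerating speed \cite{BenNaim,Jun}, instantaneous growth \cite{Renyi,Gromenko} and stepwise adsorption \cite{Khanam}. Growth from finite reservoirs has also been modeled for a fixed population of nuclei \cite{Rege}, where phantoms do not arise.

A clear physical example is the neutron diffraction study of GeO$_2$ at 1100~K by Zanatta \textit{et al.} \cite{Zanatta}. There $A_c$ levels off at $0.77\pm0.01$, and the arrest was attributed to the depleted interfaces left by the denser crystal. The data were described by the empirical model
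\begin{eqnarray}
\frac{dN}{dt}=\frac{N_m-N}{\tau_n},\qquad
\frac{dn^*}{dt}=\frac{(n^*)^{\mu}(1-n^*)}{\tau_d},\qquad
A_c=\frac{1}{N_{tot}}\int_0^tN'(s)\,n(t-s)\,ds.
\label{Eq:Source}
\end{eqnarray}
Here $N$ counts the nuclei, $n=n_mn^*$ is the number of atoms in a domain, $N_{tot}$ is the total number of atoms, and $\mu=1-1/d$ for compact growth in $d$ dimensions. The last relation treats the domains as disjoint. However, equal disjoint spheres cannot enclose more than 74\% of the initial sample, so impingement must matter at the observed plateau. Since the growth is self-limiting, the KJMA formula does not provide an exact remedy either.

In this paper we relate $A_c$ to $\Lambda$ with no restriction on the growth law and no truncation. Kolmogorov's equality is replaced by a pair of inequalities. The upper one is the familiar KJMA estimate. The lower one, which to our knowledge is new, follows from the positivity of the structure factor and identifies the Austin-Rickett law as an extremal kinetics. We then solve the one-dimensional problem and apply the results to Eq.~\ref{Eq:Source}.

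\section{Model and results}

We label each atom by its position in the initial, uniform sample, so that volume fractions are atomic fractions whatever the density of the crystal. Nucleation sites are activated as a Poisson process, at a rate $I(s)$ per unit volume. A site activated at position $y$ and time $s$ becomes a nucleus if $y$ is still amorphous. Otherwise it is a phantom and has no effect.

At age $a$, a nucleus has swept the region $y+G(a)$. The sets $G(a)$ increase with $a$ and may be random, being drawn independently for each site. The effect of the depleted interface is contained in this growth law. As in KJMA theory, the crystal is the union of the swept regions. Its fraction is $A_c$, and $A_a=1-A_c$.

Let $p_a(y)$ be the probability that $y\in G(a)$, and let $V(a)=\int p_a(y)\,dy$ be the mean volume of a domain. We assume that $V(a)$ and $J(t)=\int_0^tI(s)\,ds$ are finite. The extended fraction is
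\begin{eqnarray}
\Lambda(t)=\int_0^tI(s)V(t-s)\,ds.
\label{Eq:Lambda}
\end{eqnarray}
If the first of Eqs.~\ref{Eq:Source} is read as the activation law of $N_m$ randomly placed sites, the model of Ref.~\cite{Zanatta} is the statement $A_c=\Lambda$.

Following Cahn \cite{Cahn}, we define the cone $C(x,t)$ as the set of possible sites $(y,s,G)$ with $s<t$ and $x\in y+G(t-s)$. It contains $\Lambda(t)$ sites on average. The point $x$ is amorphous at time $t$ exactly when its cone contains no nucleus.

\subsection{Bounds for an arbitrary growth law}

The geometry enters through the mean form factor and its lowest value,
\begin{eqnarray}
F_a(k)=\frac{1}{V(a)}\int p_a(y)\cos(k\cdot y)\,dy,\qquad \theta=-\inf_{a,k}F_a(k).
\label{Eq:Theta}
\end{eqnarray}
Since $F_a$ vanishes at large $k$, we have $\theta\ge0$. Our main result is that, at all times and in any dimension,
\begin{eqnarray}
\frac{1-e^{-\theta\Lambda}}{\theta}\;\le\;\frac{A_c}{1-A_c}\;\le\;e^{\Lambda}-1.
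\label{Eq:Main}
\end{eqnarray}
For $\theta=0$ the left-hand side is $\Lambda$, and Eq.~\ref{Eq:Main} becomes
\begin{eqnarray}
\frac{\Lambda}{1+\Lambda}\;\le\;A_c\;\le\;1-e^{-\Lambda}.
\label{Eq:AR}
\end{eqnarray}

To prove it, we fix the observation time $t$ and add the domains in order of birth, each with the size that it has at time $t$. Let $U_s$ be the region that is not covered at time $t$ by the nuclei born before $s$, and let $\psi(s)$ be its volume fraction. Then $\psi(0)=1$ and $\psi(t)=A_a(t)$. We also set $\lambda(s)=\int_0^sI(u)V(t-u)\,du$, so that $\lambda(t)=\Lambda(t)$.

The origin leaves $U_s$ at the birth of the oldest nucleus that covers it at time $t$. A site $(y,s,G)$ is this nucleus if and only if $-y\in G(t-s)$, the origin belongs to $U_s$, and $y$ is amorphous at time $s$. The last two conditions involve only earlier sites. The Mecke formula, see Methods, shows that $\psi$ is absolutely continuous, with
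\begin{eqnarray}
-\psi'(s)=I(s)\int p_{t-s}(-y)\,{\rm P}\left[0\in U_s,\ y\ \mbox{amorphous at time}\ s\right]dy.
\label{Eq:Balance}
\end{eqnarray}
The probability in the integral is at most $\psi$. Hence $-\psi'\le\lambda'\psi$, and in particular $\psi>0$.

For the opposite estimate we note that domains never shrink, so every point of $U_s$ is amorphous at time $s$. The probability is therefore at least ${\rm P}[0\in U_s,\,y\in U_s]$. This is the two-point function of a statistically homogeneous medium, which has the spectral representation
\begin{eqnarray}
{\rm P}[0\in U_s,\,y\in U_s]=\psi^2+\int\cos(k\cdot y)\,S(dk),\qquad \int S(dk)=\psi(1-\psi).
\label{Eq:Spectral}
\end{eqnarray}
The structure factor $S$ is unknown, but it is nonnegative, and its total weight is fixed by setting $y=0$. Inserting Eq.~\ref{Eq:Spectral} in Eq.~\ref{Eq:Balance} gives
\begin{eqnarray}
-\psi'\ge\lambda'\left[\psi^2+\int F_{t-s}(k)\,S(dk)\right]\ge\lambda'\left[\psi^2-\theta\,\psi(1-\psi)\right].
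\label{Eq:Lower}
\end{eqnarray}
The last step is borrowed from Hoffman's ratio bound in graph theory \cite{Haemers}.

We now introduce $Z=(1-\psi)/\psi$, for which $Z'=-\psi'/\psi^2$ and $Z(0)=0$. The two estimates become linear,
\begin{eqnarray}
\lambda'(1-\theta Z)\le Z'\le\lambda'(1+Z).
\label{Eq:Z}
\end{eqnarray}
Equivalently, $(e^{\theta\lambda}Z)'\ge\lambda'e^{\theta\lambda}$ and $[\ln(1+Z)]'\le\lambda'$. Integration from $0$ to $t$ yields Eq.~\ref{Eq:Main}.

Both bounds reduce to $A_c\simeq\Lambda$ for small $\Lambda$, so Eq.~\ref{Eq:Source} is the dilute limit of the model. Moreover, the proof only requires that a site falling in $U_s$ becomes a nucleus. The fate of the other sites can be decided by any translation-invariant rule based on the past. Eq.~\ref{Eq:Main} thus remains valid if depletion hinders nucleation ahead of a growth front, anywhere in the region that the domain will have swept by time $t$.

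\subsection{Role of the domain shape}

For a sphere of radius $R$ in three dimensions, $F=3(\sin x-x\cos x)/x^3$ with $x=|k|R$. Its absolute minimum is $-0.08617\ldots$, reached at $x\simeq5.763$.

Suppose, more generally, that the domains are star-shaped about their nucleation point and have uniformly random orientations. This includes every convex crystal habit, with any size distribution. Then $p_a$ is a nonincreasing function of $|y|$, hence a positive superposition of indicator functions of concentric spheres. Consequently $F_a$ is an average of spherical form factors, and
\begin{eqnarray}
\theta\le0.0862.
\label{Eq:Theta3}
\end{eqnarray}

A second estimate for the same class is useful at large $\Lambda$. The indicator function of a sphere $B$ is at least $\gamma(y)=|B'\cap(B'+y)|/|B'|$, where $B'$ has half the radius. The function $\gamma$ has a nonnegative Fourier transform and integral $|B|/8$. Since the two-point function is nonnegative, we may replace each sphere by its $\gamma$ before using Eq.~\ref{Eq:Spectral}. This gives $-\psi'\ge\lambda'\psi^2/8$, that is
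\begin{eqnarray}
A_c\ge\frac{\Lambda}{8+\Lambda}.
\label{Eq:Eight}
\end{eqnarray}

Disorder in the domains can remove $\theta$ altogether. One example is given by spheres whose radii at each age satisfy ${\rm P}[R>r]=\exp[-(r/L_a)^b]$ with $0<b\le2$. In this case $F_a$ is proportional to an isotropic stable probability density, so it is nonnegative. Another is a convex body $K$ that grows self-similarly about a point chosen uniformly inside it. Then $p_a$ is the normalized autocorrelation of a dilate of $K$, and $F_a$ is a squared modulus. Eq.~\ref{Eq:AR} holds in both cases.

\subsection{Optimality of the bounds}

The upper bound is attained in the classical KJMA setting. It is also approached for any shape that grows from zero volume, if all sites are activated within a short initial interval, because phantoms then become rare.

To approach the lower bound in three dimensions, we take $G$ independent of age and equal to a spherical sector with its apex at the nucleus. The sector has a uniformly random axis, a half-aperture $\alpha$, and an exponentially distributed radius of mean $L$. Then $p(y)=\omega e^{-|y|/L}$ with $\omega=(1-\cos\alpha)/2$, so $\theta=0$. We let $\alpha\to0$ at fixed $\omega I(s)$, which leaves $\Lambda(t)$ unchanged.

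The state of the origin is found by listing the sites in its cone, then those in the cones of these sites, and so on. Compare this search with a branching process in which every cone is filled by an independent Poisson sample. The two can be coupled so that they coincide, unless a site of the branching process lies in the cone of a vertex other than its parent.

Such an event requires two vertices to subtend an angle of at most $2\alpha$ at a third one. The tree is almost surely finite, see Methods, and no three of its vertices are collinear. The distribution of their positions depends only on the product $Ip$, hence not on $\alpha$. The probability that the coupling fails therefore vanishes as $\alpha\to0$.

On the tree, each child born at time $s$ is a nucleus with probability $A_a(s)$, independently of the others. Thus
\begin{eqnarray}
A_a(t)=\exp\left[-\int_0^tA_a(s)\,\Lambda'(s)\,ds\right],
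\end{eqnarray}
whose solution is $A_a=1/(1+\Lambda)$. Neither side of Eq.~\ref{Eq:AR} can thus be improved.

The sectors are star-shaped and randomly oriented, so no lower bound for that larger class can exceed the Austin-Rickett curve either. For $\Lambda\le3.35$, where this curve reaches 0.77, Eqs.~\ref{Eq:Main} and \ref{Eq:Theta3} lie less than 0.03 below it.

\subsection{Exact kinetics in one dimension}

We now take $d=1$ and $G(a)=[-R(a),R(a)]$, with $R$ deterministic. Let $q(t)$ be the probability that the origin is amorphous when sites are present only at $y<0$. The two half-lines cannot affect each other until a domain covers the origin. This is the shielding property used in sequential adsorption \cite{Evans}, and it gives
\begin{eqnarray}
A_a(t)=q(t)^2.
\label{Eq:Square}
\end{eqnarray}
For every continuous concave growth law with $R(0)=0$, we find that $q$ solves the linear equation
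\begin{eqnarray}
q(t)=1-\int_0^tds\,I(s)\,q(s)\int_s^tdT\,R'(T-s)\,e^{-W(T,s)},\qquad
W(T,s)=\int_s^TR'(u-s)J(u)\,du.
\label{Eq:Volterra}
\end{eqnarray}

To derive it, consider a site activated at $(-\ell,s)$ whose front would reach the origin at time $T$, so that $\ell=R(T-s)$. We write $f(u)=-\ell+R(u-s)$ for $u\ge s$, and $f(u)=-\ell$ for $u<s$. Concavity implies $R(a+b)\le R(a)+R(b)$. If the site is a nucleus, two facts follow for any other nucleus $(y,u)$.

(i) If $y<-\ell$, its front always stays behind $f$. For $u\ge s$ this holds because it is younger. For $u<s$ we have $y+R(s-u)<-\ell$, and it advances by at most $R(t-s)$ between $s$ and any later time $t$.

(ii) If $-\ell<y<0$ and $u<T$, it reaches the origin before $T$. For $u\le s$ this holds because it is older and closer. For $u>s$ we have $y>f(u)$, whence $y+R(T-u)>-\ell+R(u-s)+R(T-u)\ge0$.

Suppose that our site is the first nucleus to reach the origin. By (ii), there is no nucleus to its right before $T$. The region $\Omega=\{(y,u):0<u<T,\ f(u)<y<0\}$ then contains no site, because by (i) nothing could have covered such a site. In addition, the sites at $y<-\ell$, taken alone, must leave $-\ell$ amorphous at time $s$.

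Conversely, these two conditions make the site a nucleus. It covers all the sites activated to its right before $T$, and by (i) it arrives first.

The two conditions concern disjoint regions and are independent. The second has probability $q(s)$. The first has probability $e^{-W}$, since the mean number of sites in $\Omega$ is $-\int_0^TI(u)f(u)\,du=W(T,s)$, as an integration by parts shows. Summing over the sites with $d\ell=R'(T-s)\,dT$ proves Eq.~\ref{Eq:Volterra}. Its kernel is bounded by $I(s)R(t)$, so the solution is unique and its iteration series converges at all times.

For $R=va$, the solution is $q=e^{-\Lambda/2}$, and KJMA theory is recovered. For $R=R_m(1-e^{-a/\tau_d})$, Eqs.~\ref{Eq:Square} and \ref{Eq:Volterra} solve the case $\mu=0$ of Eq.~\ref{Eq:Source} with impingement included.

Shielding also identifies the slowest kinetics. Let $R$ be any nondecreasing law, let $Q(s)$ be the half-line analogue of $\psi(s)$, and put $r=R(t-s)$. The event in Eq.~\ref{Eq:Balance}, with $y=-\ell$, occurs whenever $(-\ell,0)$ contains no site before $s$ and the earlier sites on its left leave $-\ell$ uncovered at time $t$. This has probability $e^{-\ell J(s)}Q(s)$, so that
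\begin{eqnarray}
-\frac{Q'}{Q}\ge I r\,\frac{1-e^{-rJ}}{rJ}\ge\frac{\lambda'}{2}\,\frac{1-e^{-\lambda/2}}{\lambda/2}.
\end{eqnarray}
Here we used $\lambda'=2Ir$, the inequality $\lambda\ge2rJ$, and the fact that $(1-e^{-x})/x$ decreases. Integrating,
\begin{eqnarray}
A_c\ge1-\exp\left[-2\int_0^{\Lambda/2}\frac{1-e^{-x}}{x}\,dx\right].
\label{Eq:Renyi}
\end{eqnarray}
The right-hand side is the exact result for instantaneous growth, which is R\'enyi's parking problem \cite{Renyi}. At a given $\Lambda$, this process therefore minimizes $A_c$ among all deterministic one-dimensional growth laws and all nucleation rates.

\section{Discussion}

We first consider the origin of the plateau. By Eqs.~\ref{Eq:Main} and \ref{Eq:Eight}, randomly oriented star-shaped domains leave an amorphous residue if and only if $\Lambda(t)$ stays bounded. Self-limiting growth is thus not sufficient, since any constant nucleation rate in the remaining liquid completes the transformation. An arrest requires either a finite supply of sites or, beyond the present model, depleted material that is permanently unable to crystallize.

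The bounds also restrict the impingement exponent. The law $dA_c/d\Lambda=(1-A_c)^i$ gives $A_c/A_a=\Lambda+(1-i/2)\Lambda^2+\dots$, and Eq.~\ref{Eq:Main} then requires $1\le i\le2+\theta$. For randomly oriented star-shaped domains, an exponent above 2.09 cannot be explained by any growth law within this model.

Turning to GeO$_2$, the final value of $\Lambda$ is $\eta=N_mn_m/N_{tot}$. Eq.~\ref{Eq:Source} identifies it with the plateau, 0.77. With that value of $\eta$, however, randomly placed domains would crystallize only between 42\% and 54\% of the atoms. Inverting Eqs.~\ref{Eq:Main} and \ref{Eq:Theta3} at $A_c=0.77$ gives instead
\begin{eqnarray}
1.47\le\eta\le3.95,
\label{Eq:Eta}
\end{eqnarray}
to three figures. This interval is independent of $\mu$, of both timescales and of the size distribution. The product $N_mn_m$ is at least 1.9 times larger than the independent-domain description implies.

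A much narrower estimate is available when nucleation is faster than growth. Let $C=C(0,t)$, and determine the nuclei after deleting all the sites in $C$. Call a possible site of $C$ shaded if one of these nuclei covers it at its activation time. Let $H$ be the mean number of sites in the shaded part of $C$, given the sites outside $C$.

The origin is amorphous exactly when all the sites in $C$ are shaded. Indeed, in that case declaring them phantoms satisfies the nucleation rule, whose solution is unique. Conversely, if they are all phantoms, deleting them changes nothing and each is shaded. Since the sites inside and outside $C$ are independent,
\begin{eqnarray}
A_a=e^{-\Lambda}\left\langle e^{H}\right\rangle.
\end{eqnarray}
Let $m(w)$ be the mean number of sites of $C$ that a single outer site $w$ would shade. Then $0\le H\le\sum_{w\notin C}m(w)$, and the exponential formula for Poisson processes gives
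\begin{eqnarray}
e^{-\Lambda}\le A_a\le e^{-\Lambda+\Delta},\qquad \Delta=\int_{w\notin C}\left(e^{m(w)}-1\right)dM(w),
\label{Eq:Delta}
\end{eqnarray}
where $M$ is the intensity measure of the sites. For the laws of Eq.~\ref{Eq:Source}, with $\mu=2/3$, $N(0)=0$ and spheres growing from zero size, appendix \ref{App} shows that at all times
\begin{eqnarray}
\Delta\le\frac{27}{4}\,\eta^2\kappa^4e^{3\eta\kappa^3},\qquad \kappa=\frac{\tau_n}{3\tau_d}.
\label{Eq:DeltaBound}
\end{eqnarray}

The values $\tau_n=16.9$~h and $\tau_d=31.3$~h of Ref.~\cite{Zanatta} give $\kappa=0.18$. Since $\eta<4$ by Eq.~\ref{Eq:Eta}, we have $\Delta\le0.0076\,\eta^2$. The plateau then requires $\eta-0.0076\,\eta^2\le-\ln0.23\le\eta$, which places $\eta$ between 1.47 and 1.49. This range is smaller than the uncertainty $\pm0.04$ inherited from the measurement. It follows that $\Delta<0.017$, so the amorphous fraction equals $e^{-\Lambda(t)}$ within 2\% during the whole process.

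These last figures illustrate the precision of the method and are not a new fit. The published timescales were obtained without impingement, and with a small initial crystalline fraction and a time offset that we have omitted. They should be redetermined from the diffraction data using Eq.~\ref{Eq:Delta}.

\section{Conclusions}

We have shown that the extended fraction controls the crystalline fraction even when phantom overgrowth invalidates KJMA theory. Eq.~\ref{Eq:Main} holds for every nucleation rate and growth law, and depends on the geometry through a single number. When the mean form factor is nonnegative, the KJMA and Austin-Rickett laws are the exact envelopes of the possible kinetics. In one dimension, decelerating growth is solved by a linear integral equation. The empirical description of GeO$_2$ is recovered in the dilute limit, and can now be extended to the plateau with a controlled error.

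In three dimensions we have obtained bounds rather than an exact solution, and we have not determined whether $\theta$ can be dropped for equal spheres. The growth law is taken as given. Correlated sites, competition through diffusion fields, and the blocking of one domain by another lie outside the model.

\section*{Methods}

The sites $z=(y,s,G)$ form a Poisson process with intensity $dM=I(s)\,ds\,dy\,{\rm P}(dG)$. We use two standard results \cite{Last}. The Mecke formula states that the mean number of sites with a given property is $\int{\rm P}[z\mbox{ has the property when added to the process}]\,dM(z)$. The exponential formula states that $\langle\exp\sum_zg(z)\rangle=\exp\int(e^{g}-1)\,dM$ for $g\ge0$.

The model is well defined in an infinite sample by the usual backward construction \cite{Penrose}. Consider chains of $j$ sites in which the first lies in $C(x,t)$ and each of the others lies in the cone of the preceding one. Their activation times decrease, so the mean number of chains is at most $[J(t)V(t)]^j/j!$. The sum over $j$ is finite. Hence the state of any given point, and of every site, almost surely depends on finitely many sites. The nucleation rule determines it uniquely by induction on the activation times. The same count shows that the branching process used above is finite.

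\appendix

\section{Estimate of the overgrowth term}
\label{App}

For $\mu=2/3$ we write $R(a)=R_mr(a)$ and $n^*=r^3$. The growth law becomes $r'=(1-r^3)/(3\tau_d)$, so that $r\le1$ and $r\le a/(3\tau_d)$. The activation rate is $I(s)=(\nu/\tau_n)e^{-s/\tau_n}$, where $\nu$ is the density of sites. With $V_m=4\pi R_m^3/3$, we have $\eta=\nu V_m$.

An outer site $w=(x,u)$ with $u<t$ satisfies $|x|>R(t-u)$. Denoting by $B(x,R)$ the ball of center $x$ and radius $R$,
\begin{eqnarray}
m(w)=\int_u^tI(s)\,\left|B(x,R(s-u))\cap B(0,R(t-s))\right|\,ds.
\end{eqnarray}
The center of the first ball lies outside the second, so at most half of its volume contributes. Therefore
\begin{eqnarray}
m(w)\le\frac{\eta}{2}\int_0^\infty\frac{da}{\tau_n}\,e^{-a/\tau_n}\left(\frac{a}{3\tau_d}\right)^3=3\eta\kappa^3.
\label{Eq:A1}
\end{eqnarray}

To integrate $m$ over $w$, we fix the times $u<s$ and the separation $h=x-y$ between the outer and the shaded site. The position $y$ must satisfy $|y|\le R(t-s)<|y+h|$. It thus belongs to a ball but not to its translate by $-h$, a region of volume at most $\pi R_m^2|h|$. Integration over $|h|\le R(s-u)$ gives $\pi^2R_m^2R(s-u)^4=\frac{9}{16}V_m^2\,r(s-u)^4$. Setting $a=s-u$,
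\begin{eqnarray}
\int_{w\notin C}m\,dM\le\frac{9}{16}\,\eta^2\int_0^\infty\frac{du}{\tau_n}\,e^{-2u/\tau_n}\int_0^\infty\frac{da}{\tau_n}\,e^{-a/\tau_n}\left(\frac{a}{3\tau_d}\right)^4=\frac{27}{4}\,\eta^2\kappa^4.
\label{Eq:A2}
\end{eqnarray}
Since $e^m-1\le me^m$, Eqs.~\ref{Eq:A1} and \ref{Eq:A2} imply Eq.~\ref{Eq:DeltaBound}.

\end{document}
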